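\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thesection}{\S\arabic{section}.}

\title{The critical density in Chowla's cosine problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chowla conjectured that a sum of $n$ cosines with distinct positive integer frequencies takes a value below $-c\sqrt n$. The conjecture was recently refuted. We show that it is true for dense sets of frequencies. It holds when all frequencies are at most $7n$, and in that whole range we find the exact order of magnitude of the extremal sum. It fails for frequencies up to $108n$. For frequencies in a cube of $\ZZ^d$, with $d\ge3$ odd, we determine exactly the density at which the transition occurs, in terms of an extremal problem for positive definite functions. We also show that a set which fills more than half of a generalized progression $Q$, by a fixed margin, has a cosine sum going below $-c|Q|^{1/2}$, and that one half cannot be lowered.
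\end{abstract}

\section{Introduction and results}

For a finite nonempty set $A\subseteq\ZZ^d\setminus\{0\}$ let
$$
M(A)=-\min_{\theta}\sum_{a\in A}\cos(2\pi a\cdot\theta).
$$
The \emph{cosine problem} asks how small $M(A)$ can be when $A$ consists of $n$ positive integers. If $A$ is the set of positive differences of a $B_2$ set $B$ (a set whose nonzero differences are distinct), then $|\sum_{b\in B}e^{2\pi ib\theta}|^2\ge0$ gives $M(A)\le|B|/2=O(\sqrt n)$. Chowla \cite{C65} conjectured that $M(A)\ge c\sqrt n$ always.

After work of Bourgain \cite{Bo86} and Ruzsa \cite{R04}, the first polynomial lower bounds were proved by Bedert \cite{Be25} and by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}. The exponent has since been raised to $1/4$ \cite{Sh26} and to $1/3$ \cite{MC26}. In the other direction, the constant in the $B_2$ example was improved in \cite{BK26}. Moreover, as reported in \cite{MC26}, a construction recorded by Zhang has $M(A)=o(\sqrt n)$, and Correia has announced the saving of a small power of $\log n$.

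So the conjecture is false, and one would like to know where it stops being true. Here we study this question in terms of the density of $A$. Write
$$
M(n,N)=\min\{M(A):\ A\subseteq\{1,\ldots,N\},\ |A|\ge n\}.
$$
Densities above $1/2$ were treated by Kolountzakis \cite{K96}.

\begin{theorem}[Kolountzakis]\label{th:K}
If $A\subseteq\{1,\ldots,N\}$ has $n$ elements and $N\le(2-\epsilon)n$, where $\epsilon>3/n$, then $M(A)\ge c\epsilon^2n$.
\end{theorem}

This inequality yields the Erd\H os--Tur\'an bound for $B_2$ sets, and it is the tool with which the densest $B_2$ sets were shown in \cite{K99} to be uniformly distributed in residue classes. It gives nothing at density $1/2$, which is the density of their difference sets. Below that density we know of no earlier bound better than the general ones. Our first result gives the true order of magnitude down to density $1/7$.

\begin{theorem}\label{th:int}
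\textup{(a)} If $n\le N\le7n$ then
$$
c\left(\sqrt N+\frac{(2n-N)_+^2}{N}\right)\le M(n,N)\le C\left(\sqrt N+\frac{(2n-N)_+^2}{N}\right).
$$
In particular Chowla's conjecture holds for $n$ frequencies not exceeding $7n$.

\textup{(b)} $M(\lceil N/108\rceil,N)=o(\sqrt N)$ as $N\to\infty$.
\end{theorem}

Thus, as the density decreases, $M(n,N)$ is first of order $n$, then of order $\sqrt n$, and finally $o(\sqrt n)$. Our main theorem locates the second transition. Let $\PP_d$ be the class of continuous positive definite functions $\varphi:\RR^d\to\mathbb C$ which vanish outside $[-1,1]^d$ and have $\varphi(0)=1$. Put
$$
\Phi(u)=\frac{1-\sqrt{1-u}}2\quad(0\le u\le1),\qquad
\delta_d=2^{-d}\sup_{\varphi\in\PP_d}\int_{\RR^d}\Phi(|\varphi|^2).
$$
Call $S\subseteq\ZZ^d$ \emph{symmetric} if $S=-S$ and $0\notin S$.

\begin{theorem}\label{th:main}
\textup{(a)} Let $d\ge1$ and $\delta>\delta_d$. Every symmetric $S\subseteq\{-N,\ldots,N\}^d$ with $|S|\ge\delta(2N)^d$ satisfies $M(S)\ge c_{d,\delta}N^{d/2}$.

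\textup{(b)} Let $d\ge3$ be odd and $0<\delta<\delta_d$. For all large $N$ there are symmetric sets $S\subseteq\{-N,\ldots,N\}^d$ with $|S|\ge\delta(2N)^d$ and $M(S)=o(N^{d/2})$.
\end{theorem}

There is also a local threshold. A \emph{proper progression of rank $d$} is a set of integers $Q=\{q+n_1v_1+\cdots+n_dv_d:0\le n_i<L_i\}$ with $|Q|=L_1\cdots L_d$.

\begin{theorem}\label{th:half}
Let $0<\epsilon\le1/2$.

\textup{(a)} If $A$ is a finite set of positive integers, $Q$ is a proper progression of rank $d$ and $|A\cap Q|\ge(\frac12+\epsilon)|Q|$, then
$$
M(A)\ge c_d\,\epsilon^{1+3d/2}|Q|^{1/2}.
$$

\textup{(b)} There are finite sets $A$ of positive integers and proper progressions $Q$ of rank $3$ with $|A\cap Q|\ge(\frac12-\epsilon)|Q|$ for which $M(A)/|Q|^{1/2}$ is arbitrarily small.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The lower bounds come from one observation. If $M(S)=o(N^{d/2})$ and $w$ is the local density of $S$, then the local variance $w-w^2$ is an average of squared moduli of positive definite functions. In particular it is largest at the origin. The upper bounds show that, for odd $d\ge3$, nothing else limits the density.

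\item We do not determine the critical density for $d=1$ or for even $d$. For $d=1$ our proofs place it between $\delta_3>1/108$ and $\delta_1<0.141$. The restriction on $d$ enters only through the Gauss sums in Lemma~\ref{lm:gauss}. Our results do not improve the exponent for arbitrary sets.

\item Theorem~\ref{th:half}(a) assumes nothing about $A$ outside $Q$. The case of an arithmetic progression lying entirely in $A$ goes back to Ruzsa \cite{R04}; see also \cite{Be25}. It follows, for example, that if $M(A)=o(\sqrt{N/m})$ then $A$ fills at most $\frac12+o(1)$ of each residue class mod $m$ in $\{1,\ldots,N\}$.

\item Two ingredients of the construction are borrowed. Quadrics over finite fields are a classical source of sets whose nontrivial Fourier coefficients take only two values \cite{CK86}. Rounding coefficients by discrepancy theory is the device used for flat Littlewood polynomials in \cite{BBMST}.
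\end{enumerate}

We write $e(t)=e^{2\pi it}$, $\TT=\RR/\ZZ$ and $\widehat f(\theta)=\sum_nf(n)e(-n\cdot\theta)$. For a subset $E$ of a torus, $|E|$ is its normalized measure. Integer parts of vectors are taken coordinatewise. The letters $c,C$ stand for positive constants which may change from line to line and depend only on their subscripts.

\section{Proofs}

We use the following standard facts freely. A finitely supported $f$ on $\ZZ^d$ is positive definite exactly when $\widehat f\ge0$. Positive definite functions satisfy $|f(x)|\le f(0)$ and $f(-x)=\overline{f(x)}$. They are closed under sums, products, conjugation, pointwise limits and composition with homomorphisms. In particular, for nonempty symmetric $S$,
\begin{equation}\label{eq:f}
f=\one_S+M(S)\one_{\{0\}}
\end{equation}
is positive definite, and $M(S)\ge1$. We write $W(x)=\prod_i(1-|x_i|)_+$, a member of $\PP_d$.

We begin with four lemmas. They are needed only for the constructions; the proofs of the lower bounds can be read independently of them.

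\begin{lemma}\label{lm:round}
Let $0<\eta\le1$ and let $\rho:\{-N,\ldots,N\}^d\to[0,1]$ be even, with $\sum\rho(1-\rho)\le\eta(2N+1)^d$. Then there is a symmetric $S\subseteq\{-N,\ldots,N\}^d$ with
$$
\|\widehat{\one_S}-\widehat\rho\,\|_\infty\le C_d\bigl(\eta^{1/5}N^{d/2}+N^{3d/8}\bigr).
$$
\end{lemma}

\begin{proof}
Spencer's theorem \cite{Sp85}, together with the bound for linear discrepancy by hereditary discrepancy \cite{LSV86}, says the following. If $B$ is an $m\times q$ matrix with entries in $[-1,1]$ and $q\le m$, then every $x\in\RR^q$ can be rounded to a vector $y$, with $y_i\in\{\lfloor x_i\rfloor,\lceil x_i\rceil\}$, so that
\begin{equation}\label{eq:sp}
\|B(x-y)\|_\infty\le C\sqrt{q\log(2m/q)}\le C(qm)^{1/4}.
\end{equation}
Take one column for each pair $\pm n\ne0$. Put $u_n=\min(\rho(n),1-\rho(n))$, so that $\sum u_n\le C_d\eta N^d$. Let $s_n=1$ if $\rho(n)\le1/2$ and $s_n=-1$ otherwise. The rows of $B$ are $(s_n\cos2\pi n\cdot\theta)_n$, for $\theta$ in the grid of mesh $1/(8dN)$ in $\TT^d$, together with a row of ones. Thus $m\le C_dN^d$.

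Let $h=1/\lceil\eta^{-1/5}\rceil$. Applying \eqref{eq:sp} to $u/h$, we round $u$ to a vector $u'$ with entries in $h\ZZ\cap[0,1]$, with error at most $C_dhN^{d/2}$ in each row. By the row of ones, $u'$ has at most $C_d(\eta^{4/5}N^d+N^{d/2})$ nonzero entries. Apply \eqref{eq:sp} again, to these columns only. This gives a $0$--$1$ vector $u''$, with a further error of at most $C_d(\eta^{1/5}N^{d/2}+N^{3d/8})$.

Define $\one_S(\pm n)$ to be $u''_n$ if $s_n=1$ and $1-u''_n$ otherwise. The required bound holds on the grid, since the term $n=0$ contributes at most $1$. By Bernstein's inequality, the supremum of a trigonometric polynomial of degree at most $N$ in each variable is at most twice its maximum on this grid.
\end{proof}

The next lemma fills a fixed proportion of arbitrary sets $V_i$ with pieces that move by translation as $i$ varies. The point is that this proportion does not depend on the number of sets.

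\begin{lemma}\label{lm:pack}
Let $I\subseteq\ZZ^d$ be finite and let $V_i\subseteq\TT^r$, $i\in I$, have measure at least $\gamma>0$. Then there are a torus $\TT^{r'}=\TT^r\times\TT^{r'-r}$, a measurable map $\pi:\TT^{r'}\to\TT^r$ of the form $\pi(\theta,z)=\theta+\psi(z)$, measurable sets $E_1,\ldots,E_J\subseteq\TT^{r'}$ and linear maps $\tau_1,\ldots,\tau_J:\RR^d\to\RR^{r'}$ such that
\begin{enumerate}
\item[\textup{(i)}] for each $i\in I$ the sets $E_j+\tau_j(i)$, $1\le j\le J$, are disjoint subsets of $\pi^{-1}V_i$;
\item[\textup{(ii)}] for each $j$ and $y\in\RR^d$, the set $E_j+\tau_j(y)$ is covered by the sets $E_j+\tau_j(i)$ with $i\in\lfloor y\rfloor+\{0,1\}^d$;
\item[\textup{(iii)}] $\sum_j|E_j|\ge\gamma/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $J=0$ and $\pi$ the identity. Suppose that (i) and (ii) hold but (iii) fails. Since $\pi$ preserves measure, the sets
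$$
U_i=\pi^{-1}V_i\setminus\bigcup_j\bigl(E_j+\tau_j(i)\bigr)
$$
have measure greater than $\gamma/2$. Choose an integer $R$ such that the elements of $I$ are distinct mod $R$. Given a map $\chi:\ZZ_R^d\to\TT^{r'}$, define, for $(h,z)\in\TT^{r'}\times\TT^d$,
$$
\pi'(h,z)=h+\chi(\lfloor Rz\rfloor),\qquad \tau(y)=(0,y/R),
$$
$$
E=\{(h,z):\ h+\chi(\lfloor Rz\rfloor+i)\in U_i\text{ for all }i\in I\}.
$$
If the values of $\chi$ are independent and uniform, the expectation of $|E|$ is $\prod_i|U_i|$. So we may fix $\chi$ with $|E|\ge(\gamma/2)^{|I|}$.

By definition $\pi'(E+\tau(i))\subseteq U_i$. Membership of $(h,z)$ in $E$ depends on $z$ only through $\lfloor Rz\rfloor$, and $\lfloor Rz+y\rfloor-\lfloor Rz\rfloor\in\lfloor y\rfloor+\{0,1\}^d$. Hence $E$ and $\tau$ satisfy (ii).

Now replace $\pi$, $E_j$, $\tau_j$ by $\pi\circ\pi'$, $\pi'^{-1}E_j$, $(\tau_j,0)$, and adjoin $E$, $\tau$. The map $\pi'$ preserves measure and commutes with translations in $h$. Therefore (i), (ii) and the form of $\pi$ are preserved, while $\sum|E_j|$ grows by at least $(\gamma/2)^{|I|}$. After finitely many steps (iii) holds.
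\end{proof}

We now build a function which is almost $0$--$1$ valued and whose Fourier coefficients are positive definite up to sign. A vector in $\ZZ^r$ is \emph{primitive} if its coordinates have greatest common divisor $1$.

\begin{lemma}\label{lm:model}
Let $\varphi\in\PP_d$ vanish outside a compact set $K\subseteq(-1,1)^d$, let $w_0=\Phi(|\varphi|^2)$ and let $0<\eta<1$. Then, for some $r$, there is a function
\begin{equation}\label{eq:F}
F(x,\theta)=w(x)+\sum_{k\in\KK}b_k\varphi_k(x)e(k\cdot\theta),\qquad(x\in\RR^d,\ \theta\in\TT^r),
\end{equation}
with values in $[0,1]$, such that $\int F(1-F)\,d\theta\le\eta$ for every $x$. Here $2w\in\PP_d$, $|w-w_0|\le\eta$, $\KK=-\KK$ is a finite set of primitive vectors, the numbers $b_k=b_{-k}$ are real and nonzero, and $\varphi_k\in\PP_d$.
\end{lemma}

\begin{proof}
The Taylor coefficients of $\Phi$ are nonnegative with sum $1/2$, so $2w_0\in\PP_d$. Also $w_0-w_0^2=|\varphi|^2/4$. Put
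$$
w=(1-\eta)w_0+\tfrac12\eta W,\qquad \sigma_0=\tfrac14(1-\eta),\qquad \gamma=\tfrac14\eta\min_KW>0.
$$
By the concavity of $t-t^2$, and because $|w-w_0|\le\eta/2$,
\begin{equation}\label{eq:slack}
w-w^2-\sigma_0|\varphi|^2\ge\gamma\ \text{ on }K,\qquad
w-w^2-\sigma_0|\varphi|^2\le\eta\ \text{ on }\RR^d.
\end{equation}

Call $F:\RR^d\times\TT^r\to[0,1]$ \emph{admissible} if it is measurable in $\theta$ and its Fourier coefficients in $\theta$ are as follows. The coefficient at $0$ is $w(x)$. The coefficient at $k\ne0$ is $b_k\varphi_k(x)$, where $b_k\in\mathbb C$, $\varphi_k\in\PP_d$, $|\varphi_k|=|\varphi|$, and $b_k=0$ unless some coordinate of $k$ is $\pm1$. With $\sigma(F)=\sum|b_k|^2$, Parseval's identity gives
\begin{equation}\label{eq:par}
\int F(1-F)\,d\theta=w-w^2-\sigma(F)|\varphi|^2.
\end{equation}
The Fej\'er means in $\theta$ of an admissible $F$ are admissible trigonometric polynomials, and their values of $\sigma$ tend to $\sigma(F)$.

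\emph{Increasing $\sigma$.} Let $F$ be an admissible polynomial with $\sigma(F)\le\sigma_0$. We show that $\sigma$ can be increased by an amount depending only on $\gamma$ and $d$.

Choose $L$ so that $|F(x,\theta)-F(x',\theta)|\le\gamma/4$ whenever $\|x-x'\|_\infty\le2/L$. Let $I(x)=\lfloor Lx\rfloor+\{0,1\}^d$ and $I=\bigcup_{x\in K}I(x)$. For $i\in I$ pick $x_i\in K$ with $i\in I(x_i)$, and set
$$
V_i=\{\theta:\ \gamma/2\le F(x_i,\theta)\le1-\gamma/2\}.
$$
By \eqref{eq:slack} and \eqref{eq:par} we have $\gamma\le\gamma/2+|V_i|/4$, so $|V_i|\ge\gamma$. Moreover
\begin{equation}\label{eq:room}
\gamma/4\le F(x,\theta)\le1-\gamma/4\qquad(x\in K,\ i\in I(x),\ \theta\in V_i).
\end{equation}
Apply Lemma~\ref{lm:pack}, put $a=2^{-d-2}\gamma$, and define, for $h\in\TT^{r'}$ and $t\in\TT^J$,
$$
F'(x,h,t)=F(x,\pi(h))+a\sum_{j=1}^J\operatorname{Re}\bigl(\varphi(x)e(t_j)\bigr)\,\one_{E_j}\bigl(h-\tau_j(Lx)\bigr).
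$$
The sum vanishes for $x\notin K$. For $x\in K$, by (i) and (ii), it has at most $2^d$ nonzero terms, and it vanishes unless $\pi(h)\in V_i$ for some $i\in I(x)$. So \eqref{eq:room} gives $0\le F'\le1$.

Write $h=(\theta,z)$. The coefficient of $F(x,\pi(h))$ at the frequency $(k,l,0)$, $k\ne0$, is $b_k\beta_{k,l}\varphi_k(x)$, where the $\beta_{k,l}$ are the Fourier coefficients of $e(k\cdot\psi(z))$. We have $\sum_l|\beta_{k,l}|^2=1$. The frequencies of the $j$th term of the sum are $\pm(m,\mathbf e_j)$, where $m\in\ZZ^{r'}$ and $\mathbf e_j$ is the $j$th unit vector. Its coefficients are
$$
\tfrac a2\,\widehat{\one_{E_j}}(m)\,\varphi(x)\,e\bigl(-m\cdot\tau_j(Lx)\bigr)
$$
and their conjugates. Since $\tau_j$ is linear, the last factor is a character of $\RR^d$. Hence $F'$ is admissible and
$$
\sigma(F')=\sigma(F)+\tfrac12a^2\sum_j|E_j|\ge\sigma(F)+\tfrac14a^2\gamma.
$$
A suitable Fej\'er mean of $F'$ retains half of this gain. Starting from $F=w$, we reach after finitely many steps an admissible $F$ with $\sigma(F)>\sigma_0$.

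\emph{Making the $b_k$ real.} Add a variable $s\in\TT$. Let $F''(x,\theta,s)$ equal $F(x,\theta)$ for $0\le s<1/2$ and $F(-x,-\theta)$ otherwise. As $F$ is real, the $k$th coefficient of $F(-x,-\theta)$ is $\overline{b_k}\varphi_k(x)$, and $w$ is even. So the coefficient of $F''$ at $(k,l)$, $k\ne0$, is
$$
2\operatorname{Re}\Bigl(b_k\int_0^{1/2}e(-ls)\,ds\Bigr)\varphi_k(x),
$$
and $F''$ is admissible. By \eqref{eq:par} at $x=0$ we have $\sigma(F'')=\sigma(F)$.

Take a Fej\'er mean of $F''$ with $\sigma>\sigma_0$. It has the form \eqref{eq:F} with real $b_k$, and $b_k=b_{-k}$ because it is real at $x=0$. The bound on $\int F(1-F)\,d\theta$ follows from \eqref{eq:slack} and \eqref{eq:par}.
\end{proof}

The last lemma absorbs the signs of the $b_k$.

\begin{lemma}\label{lm:gauss}
Let $d\ge3$ be odd, let $\KK=-\KK\subseteq\ZZ^r$ be a finite set of primitive vectors, and let $b_k=b_{-k}$ be nonzero reals. For every sufficiently large prime $p$ there is an odd map $\vartheta:\{n\in\ZZ_p^d:n_1\ne0\}\to\TT^r$ with the following properties. Put $X_m(n)=e(m\cdot\vartheta(n))$ if $n_1\ne0$, and $X_m(n)=0$ if $n_1=0$. Then
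\begin{enumerate}
\item[\textup{(i)}] $b_kX_k+|b_k|p^{(d-1)/2}\one_{\{0\}}$ is positive definite on $\ZZ_p^d$ for every $k\in\KK$;
\item[\textup{(ii)}] $|\sum_nX_m(n)|\le p^{d-1/2}$ for every nonzero $m\in\KK\cup(\KK+\KK)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two primitive vectors are proportional only if they agree up to sign. So we can choose $u,v\in\ZZ^r$ such that $m\cdot v\ne0$ for all $m$ as in (ii), and the ratios $r_k=(k\cdot u)/(k\cdot v)$ are distinct for distinct pairs $\pm k$ in $\KK$. Both properties persist mod $p$ when $p$ is large.

Let $\lambda$ be the Legendre symbol. By Weil's bound \cite[Theorem 5.41]{LN97}, for $J$ distinct shifts $r_k$, each pattern of signs $\lambda(s+r_k)$ occurs for $2^{-J}p+O_J(\sqrt p)$ values of $s\in\ZZ_p$. So for large $p$ we can fix $s$ with
$$
\lambda(s+r_k)=\lambda(-1)^{(d-1)/2}\operatorname{sgn}b_k\qquad(k\in\KK).
$$
Write $n=(t,y_1,\ldots,y_{d-1})$, let a bar denote the inverse mod $p$, and define
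$$
\vartheta(n)=\frac{\bar t}{p}\Bigl((y_1^2+\cdots+y_{d-2}^2)\,v+y_{d-1}^2\,(u+sv)\Bigr).
$$
This map is odd. In $\sum_nX_m(n)$ the sum over $y_1$ is a Gauss sum of modulus $\sqrt p$, which proves (ii).

For $k\in\KK$ we have $X_k(n)=e(\bar t\sum a_iy_i^2/p)$, where $a_1=\cdots=a_{d-2}=k\cdot v$ and $a_{d-1}=(k\cdot v)(s+r_k)$. Recall that, for $a,t\ne0$,
$$
\sum_{y\in\ZZ_p}e\bigl((a\bar ty^2-\xi y)/p\bigr)=\lambda(at)\,g\,e\bigl(-t\,\overline{4a}\,\xi^2/p\bigr),\qquad g^2=\lambda(-1)p.
$$
Since $d-1$ is even, the product of the factors $\lambda(a_it)g$ is $\operatorname{sgn}(b_k)p^{(d-1)/2}$, whatever $t$ is. Thus the Fourier transform of $b_kX_k$ at $(\xi_0,\ldots,\xi_{d-1})\in\ZZ_p^d$ is
$$
|b_k|p^{(d-1)/2}\sum_{t\ne0}e\Bigl(-t\bigl(\xi_0+\textstyle\sum_{i\ge1}\overline{4a_i}\,\xi_i^2\bigr)/p\Bigr).
$$
The last sum is $p-1$ or $-1$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
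If the assertion fails, there is a sequence of sets $S$ with $|S|\ge\delta(2N)^d$ and $M(S)/N^{d/2}\to0$. Along it $N\to\infty$, because $M(S)\ge1$. Let $f$ be as in \eqref{eq:f}.

Pass to a subsequence along which the measures with mass $N^{-d}f(n)$ at $n/N$ converge weakly. The limit has a density $w$, with $0\le w\le1$, which vanishes outside $[-1,1]^d$ and satisfies $\int w\ge2^d\delta$. The measures with masses $N^{-d}f(n)^2$ have the same limit, since $M(S)^2=o(N^d)$. We have $\widehat w(\xi)=\lim N^{-d}\widehat f(\xi/N)\ge0$. A bounded integrable function with nonnegative transform has an integrable transform, so we may take $w$ continuous and positive definite. Put $v=w-w^2$.

For $\eta>0$ let $\psi$ be the positive multiple of $W(\cdot/\eta)$ with $\int\psi^2=1$. Define
$$
G_\theta(x)=\sum_nf(n)\,\psi(n/N-x)\,e(-n\cdot\theta)
=\int_{\RR^d}\widehat\psi(\xi)\,\widehat f(\theta-\xi/N)\,e(-\xi\cdot x)\,d\xi.
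$$
The second expression shows that $G_\theta$ is positive definite in $x$ for every $\theta$. The first shows that it vanishes outside $[-1-\eta,1+\eta]^d$. For $R>0$ let
$$
V(x)=N^{-d}\int_{\TT^d\setminus[-R/N,R/N]^d}|G_\theta(x)|^2\,d\theta.
$$
Then $V(x)\le V(0)$. If $V(0)>0$, then $V/V(0)$ is the average of the functions $|G_\theta/G_\theta(0)|^2$ with respect to a probability measure in $\theta$. As $\Phi$ is convex, Jensen's inequality and the definition of $\delta_d$ give
\begin{equation}\label{eq:jensen}
\int\Phi\bigl(V/V(0)\bigr)\le(1+\eta)^d\,2^d\delta_d.
\end{equation}

We next find the limit of $V$. By Parseval's identity,
$$
N^{-d}\int_{\TT^d}|G_\theta(x)|^2\,d\theta=N^{-d}\sum_nf(n)^2\psi(n/N-x)^2\longrightarrow(w*\psi^2)(x).
$$
Also $N^{-d}G_{\xi/N}(x)$ converges boundedly to the Fourier transform of $w\,\psi(\cdot-x)$ at $\xi$. By Plancherel's theorem, the contribution of the omitted cube therefore tends to $(w^2*\psi^2)(x)$, as first $N\to\infty$ and then $R\to\infty$. Finally let $\eta\to0$. In this iterated limit $V(x)\to v(x)$ for every $x$.

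In particular $v\le v(0)$. This forces $w\le1/2$ everywhere. For otherwise $w(0)>1/2$, so $v(0)<1/4$, whereas $w$ takes the value $1/2$ somewhere by continuity. Hence $w=\Phi(4v)$, and $0<v(0)\le1/4$ because $\int w>0$. Fatou's lemma applied to \eqref{eq:jensen} now yields
$$
2^d\delta\le\int w\le\int\Phi\bigl(v/v(0)\bigr)\le2^d\delta_d,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Let $\varphi$ and $w_0$ be as in Lemma~\ref{lm:model}, let $0<\eta\le1/2$, and let $B\subseteq[-1,1]^d$ be a box. We show that for all large $N$ there is a symmetric $S\subseteq\{-N,\ldots,N\}^d$ with
\begin{equation}\label{eq:goal}
M(S)\le C_d\eta^{1/5}N^{d/2},\qquad
\Bigl|N^{-d}|S\cap NB|-\int_Bw_0\Bigr|\le C_d\eta^{1/5}.
\end{equation}
This suffices. Indeed, we can choose $\varphi\in\PP_d$ with $\int w_0>2^d\delta$, and after a slight dilation its support lies in the open cube. We then take $B=[-1,1]^d$ and $\eta$ arbitrarily small.

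Take $F$ from Lemma~\ref{lm:model}; it is fixed while $N\to\infty$. Take a prime $p$ between $N/\log N$ and $2N/\log N$, and $\vartheta$ from Lemma~\ref{lm:gauss}. Regard the $X_k$ as periodic functions on $\ZZ^d$ and put
$$
\rho(n)=w(n/N)+\sum_{k\in\KK}b_k\varphi_k(n/N)X_k(n).
$$
This equals $F(n/N,\vartheta(n))$ if $p\nmid n_1$ and $w(n/N)$ otherwise. So $0\le\rho\le1$, and $\rho$ is supported in $\{-N,\ldots,N\}^d$. Since $\vartheta$ is odd, $\rho(-n)=\overline{\rho(n)}=\rho(n)$.

By Lemma~\ref{lm:gauss}(i), the function
$$
\rho(n)+p^{(d-1)/2}\one_{p\ZZ^d}(n)\sum_{k\in\KK}|b_k|\varphi_k(n/N)
$$
is a sum of products of positive definite functions. Its Fourier transform is nonnegative, and therefore
\begin{equation}\label{eq:neg}
\widehat\rho\ge-C_F\,p^{(d-1)/2}(N/p)^d\ge-C_FN^{(d-1)/2}(\log N)^{(d+1)/2}.
\end{equation}

Let $g$ be Riemann integrable with compact support and let $m$ be as in Lemma~\ref{lm:gauss}(ii). Cutting $\ZZ^d$ into cubes of side $p=o(N)$, we see that $N^{-d}\sum_ng(n/N)X_m(n)\to0$. The points with $p\mid n_1$ have density $1/p$. So expanding $\rho$ and $\rho^2$ gives
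$$
N^{-d}\sum_{n\in NB}\rho(n)\to\int_Bw,\qquad
N^{-d}\sum_n\rho(1-\rho)\to\iint F(1-F)\le2^d\eta.
$$
For large $N$, Lemma~\ref{lm:round} (with $2\eta$) now provides a symmetric $S$ with
$$
\|\one_S-\rho\|_2\le\|\widehat{\one_S}-\widehat\rho\,\|_\infty\le C_d\eta^{1/5}N^{d/2}.
$$
Together with \eqref{eq:neg} this gives the first half of \eqref{eq:goal}. The second half follows from the Cauchy--Schwarz inequality and $|w-w_0|\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:int}]
We first check that $\delta_1<1/7$. Boas and Kac \cite{BK45} proved that every $\varphi\in\PP_1$ is the autocorrelation of a function of $L^2$ norm $1$ supported in an interval of length $1$. This gives $\int_0^1|\varphi|\le1/2$. They also proved that
$$
|\varphi(x)|\le\cos\frac{\pi}{j+1}\qquad(x\ge1/j,\ j=2,3,\ldots).
$$
Let $\kappa=2-\sqrt3$ and $H(y)=1-\sqrt{1-y^2}-\kappa y$. The function $H$ is convex and vanishes at $0$ and $1/2$. So it is nonpositive on $[0,1/2]$ and increasing on $[1/2,1]$. Hence
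$$
\int_{-1}^1\Phi(|\varphi|^2)=\int_0^1\bigl(\kappa|\varphi|+H(|\varphi|)\bigr)
\le\frac\kappa2+\sum_{j\ge3}\frac{H(\cos\frac\pi{j+1})}{j(j-1)}.
$$
We have $H(\cos\frac\pi4)<0.104$ and $H(\cos\frac\pi5)<0.196$. The function $H(\cos\alpha)=1-\sin\alpha-\kappa\cos\alpha$ is convex on $[0,\pi/6]$, with end values below $0.733$ and $0.268$. So $H(\cos\frac\pi{j+1})\le0.733-2.79/(j+1)$ for $j\ge5$. Summing,
$$
2\delta_1\le0.134+\frac{0.104}6+\frac{0.196}{12}+\frac{0.733}4-\frac{2.79}{40}<0.282<\frac27.
$$

If $A\subseteq\{1,\ldots,N\}$ and $|A|\ge n\ge N/7$, then Theorem~\ref{th:main}(a), applied to $A\cup(-A)$, gives $M(A)\ge c\sqrt N$. If $2n-N>3$, Theorem~\ref{th:K} gives $M(A)\ge c(2n-N)^2/N$ as well. This proves the lower bound in (a).

For the upper bound let $T=(2n-N)_+$. If $T>N/2$, the trivial bound $M(n,N)\le N$ is enough. Otherwise put $\Delta_L(j)=(L-|j|)_+$, so that $0\le\widehat{\Delta_L}\le L^2$, and let
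$$
\rho=\frac{\Delta_{N+1}-\Delta_T}{N+1-T}.
$$
Then $0\le\rho\le1$, $\sum\rho=N+1+T>2n$ and $\widehat\rho\ge-2T^2/N$. Lemma~\ref{lm:round} with $\eta=1$ gives a symmetric $S$ with $|S|\ge2n-C\sqrt N$ and $M(S)\le2T^2/N+C\sqrt N$. Take the positive half of $S$ and add at most $C\sqrt N$ further elements of $\{1,\ldots,N\}$.

For (b), note that $\Phi(u)>u/4$ when $u>0$. Taking $\varphi=W$ we get
$$
\delta_3>\frac18\cdot\frac14\cdot\Bigl(\frac23\Bigr)^3=\frac1{108}.
$$
Let $L$ be the largest integer with $(2L+1)^3\le2N+1$. The homomorphism
\begin{equation}\label{eq:proj}
(n_1,n_2,n_3)\mapsto n_1+(2L+1)n_2+(2L+1)^2n_3
\end{equation}
maps $\{-L,\ldots,L\}^3$ injectively into $\{-N,\ldots,N\}$. It does not increase $M$, since the cosine sum of the image is a restriction of the original sum. Apply it to the sets of Theorem~\ref{th:main}(b), with $1/108<\delta<\delta_3$, and take positive halves. These have at least $(\delta+o(1))N$ elements and $M=o(\sqrt N)$.
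\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:half}]
(a) Let $S=A\cup(-A)$, let $M=M(S)=2M(A)\ge1$, and let $f$ be as in \eqref{eq:f}. For $0<t<1$ put $Q_t=\{\sum n_iv_i:0\le n_i\le tL_i\}$, so that $|Q_t|\ge t^d|Q|$. Let $\nu_t$ be the distribution of the difference of two independent uniform elements of $Q_t$. Then $0\le\widehat{\nu_t}\le1$ and $0\le\nu_t\le1/|Q_t|$. Set
$$
\eta=\epsilon^2/100,\qquad\alpha=\epsilon/(2d),\qquad\beta=\alpha\eta/d.
$$
It is enough to prove that $M^2>\eta|Q_\beta|$. Suppose not.

Both $g=f*\nu_\alpha$ and $r=f-g$ are real and positive definite. Hence so is $r^2*\nu_\beta$, which is therefore largest at $0$. We shall contradict this.

We have $M\nu_\alpha\le M^2/|Q_\beta|\le\eta$, so $0\le g\le1+\eta$. Translation by $h\in Q_\beta-Q_\beta$ moves at most a proportion $d\beta/\alpha=\eta$ of $Q_\alpha$ out of $Q_\alpha$. Therefore
\begin{equation}\label{eq:slow}
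|g(x+h)-g(x)|\le2\eta\qquad(x\in\ZZ,\ h\in Q_\beta-Q_\beta).
\end{equation}
In the same way, the average of $g$ over $Q$ is at least $\frac12+\epsilon-d\alpha$. Thus $g(0)\ge\frac12+\frac\epsilon2$.

As $|Q_\beta|\ge1/\eta>1$, there is a nonzero $h\in Q_\beta$. The sequence $g(jh)$ is eventually zero, so by \eqref{eq:slow} there is an $x_0$ with $|g(x_0)-\frac12|\le\eta$. On $x_0+Q_\beta-Q_\beta$ we have $|g-\frac12|\le3\eta$. Since $f$ takes no value in $(0,1)$, we have $|r|\ge\frac12-3\eta$ there. Consequently
\begin{equation}\label{eq:far}
(r^2*\nu_\beta)(x_0)\ge\tfrac14-3\eta.
\end{equation}

At the origin we sum the identity
$$
r^2=(f^2-f)+g(1-g)+(1-2g(0))\,r+2(g(0)-g)\,r
$$
against $\nu_\beta$. The first term contributes at most $M^2/|Q_\beta|\le\eta$. By \eqref{eq:slow}, the second contributes at most $\frac14-(\frac\epsilon2-2\eta)^2\le\frac14-24\eta$. The third contributes at most $0$, because $g(0)>\frac12$ and $\sum r\nu_\beta=\int\widehat r\,\widehat{\nu_\beta}\ge0$. The fourth vanishes at $0$, and elsewhere $|r|\le2$, so it contributes at most $8\eta$. Altogether $(r^2*\nu_\beta)(0)\le\frac14-15\eta$, which contradicts \eqref{eq:far}.

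(b) Take $d=3$ and $\varphi(x)=W(2x)$. Since $w_0(0)=1/2$, there is a $b>0$ such that $w_0>\frac12-\frac\epsilon2$ on $B=(0,b]^3$. For small $\eta$ and large $N$, the set $S$ of \eqref{eq:goal} contains at least a proportion $\frac12-\epsilon$ of $NB\cap\ZZ^3$. Apply \eqref{eq:proj} with $L=N$. The image of $NB\cap\ZZ^3$ is a proper progression $Q$ of rank $3$, consisting of $(b^3+o(1))N^3$ positive integers. The positive half $A$ of the image of $S$ satisfies $|A\cap Q|\ge(\frac12-\epsilon)|Q|$ and $M(A)\le C_b\eta^{1/5}|Q|^{1/2}$. As $b$ does not depend on $\eta$, the proof is complete.
\end{proof}

\section{Bibliography}
\begingroup
\renewcommand{\section}[2]{}
\endgroup
\end{document}
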